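# Joint Darboux Covariance and Integrability of Lax Pairs of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Lax pairs $(L,M)$ that are jointly covariant under the classical Darboux transformation, for all orders and all matrix sizes. The leading coefficient of $L$ is invertible and may depend on $x$. It may have Jordan cells, provided the next coefficient is generic. The operator $M$ is an arbitrary smooth function of finitely many derivatives of the potentials, and no compatibility condition is assumed. We prove that, up to terms of order at most one, every covariant $M$ is a combination of differential parts of fractional powers of $L$ with $x$-independent coefficients. For a constant diagonalizable leading coefficient, covariance gives exactly Wilson's hierarchy and a gauge term. The non-autonomous KdV pair and the nonabelian Zakharov–Shabat problem serve as examples.

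## 1. Introduction

A Darboux transformation (DT) of the problems $L\psi=\lambda\psi$, $\psi_t=M\psi$ preserves their compatibility condition if the new $M$ is the same function of the new potentials. Leble [1, 2] proposed to read this requirement, the *joint covariance principle*, as an equation for $M$, and so to classify Lax pairs. In [2] he treated scalar operators of orders two and three by comparing Matveev's formulas [3] with a truncated Taylor expansion.

The later papers [4, 5] consider Boussinesq pairs with variable coefficients and nonabelian pairs of first order. The case of an $x$-dependent leading coefficient is postponed in [4]. Covariant scalar operators of higher order were constructed in [6, 7], and large covariant nonabelian families in [8]. We know of no proof that such lists are complete for general orders and matrix sizes.

A classical classification starts from a different hypothesis, namely that $[M,L]$ is an allowed variation of $L$. It leads to the Gelfand–Dickey hierarchies [9] and, for a constant diagonalizable leading coefficient, to Wilson's hierarchies [10] (see also [11]). Here we obtain these hierarchies from covariance alone, and we also treat variable and non-diagonalizable leading coefficients.

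Several of our tools are known. Squared eigenfunction flows and their relation to DT are studied in [12, 13]. Formal splitting and shearing come from the theory of singular perturbations [14]. Our genericity condition comes from Lidskii's eigenvalue perturbation theory [15].

In Sec. 2 we formulate the covariance equation. In Sec. 3 we derive from it a linear condition on $M$ at each fixed $L$. Sec. 4 constructs the fractional powers and finds their behaviour under DT. Sec. 5 contains the main results, Theorems 1 and 2. Sec. 6 gives examples, among them a corrected form of the theorem of [2, Sec. 3].

## 2. Darboux transformations in terms of pseudodifferential operators

Functions are smooth and complex valued, $x$ is real, and both $D$ and a prime denote $d/dx$. The time $t$ is a parameter on which all functions and constants may depend.

We use formal operators $B=\sum_{i\le p}\langle B\rangle_iD^i$ with $N\times N$ matrix coefficients. Their parts with $i\ge0$ and $i<0$ are $B_+$ and $B_-$, and $\operatorname{res}B=\langle B\rangle_{-1}$. The symbol $O(p)$ stands for an operator of order at most $p$.

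The spectral operator is
$$L=JD^n+a_{n-1}D^{n-1}+\dots+a_0,\qquad n\ge1, \tag{2.1}$$
where $J(x)$ is a given invertible matrix. We take $J$ in upper Jordan form, with cells of constant sizes, and assume that any two eigenvalues coincide either everywhere or nowhere. Near each point of an open dense set, any smooth $J$ takes this form after a gauge transformation. Such a transformation respects the DT and the notion of covariance.

Let $\phi$ be an invertible matrix solution of $L\phi=\phi\Lambda$, with $\Lambda$ a constant matrix. Put
$$\sigma=\phi'\phi^{-1},\qquad T=D-\sigma=\phi D\phi^{-1}.$$
The operator $TL$ annihilates $\phi$, so $L[1]=TLT^{-1}$ is differential. Its leading coefficient is $J$, and
$$a_{n-1}[1]=a_{n-1}+J'+[J,\sigma]. \tag{2.2}$$
If also $\phi_t=M\phi$, then $\psi\mapsto T\psi$ replaces $M$ by the differential operator $TMT^{-1}-\sigma_tT^{-1}$. Thus
$$M[1]=(TMT^{-1})_+ . \tag{2.3}$$
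This is Matveev's formula, which is written in [2] through Bell polynomials.

**Definition.** *A Darboux class $\mathcal F$ is a set of operators (2.1), each defined on an interval, which is closed under restriction, under DT and under inverse DT. A local function is a smooth function of $x$ and finitely many derivatives of $a_0,\dots,a_{n-1}$, defined on an open set containing the jets of the members of $\mathcal F$. An operator $M(L)=\sum_{i=0}^mb_iD^i$ with local coefficients is covariant if*
$$M(L[1])=(T\,M(L)\,T^{-1})_+ \tag{2.4}$$
*for every $L\in\mathcal F$ and every DT. A local function $f$ is an invariant if $f(L[1])=f(L)$.*

## 3. Joint covariance and squared eigenfunctions

Call $X=O(-1)$ *admissible* if $[X,L]$ is a differential operator. Write $M_*(V)=\frac{d}{d\varepsilon}M(L+\varepsilon V)|_{\varepsilon=0}$ for the Fréchet derivative. We shall prove that a covariant $M$ satisfies
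$$M_*([X,L])=[X,M(L)]_+ \tag{3.1}$$
for every $L\in\mathcal F$ and every admissible $X$. It is enough to check this at an arbitrary point $x_0$.

For a differential operator $B$ put $\chi*B=\sum_i(-1)^i(\chi\langle B\rangle_i)^{(i)}$. The composition $\chi B$ then equals $DB_1+\chi*B$, with $B_1$ differential. Let $\psi,\chi$ be $N\times N$ solutions of
$$L\psi=\lambda\psi,\qquad \chi*L=\lambda\chi,\qquad\lambda\in\mathbb C.$$
The squared eigenfunction operator $X=\psi D^{-1}\chi$ is admissible, because $(LX)_-=(XL)_-=\lambda X$.

We first prove (3.1) for such $X$. Every $\chi$ is a sum of two solutions invertible at $x_0$, so we may assume that $\chi$ is invertible.

Put $T_0=\chi^{-1}D\chi$. The equation for $\chi$ gives $L-\lambda=T_0Q$ with $Q$ differential. Define $L[-1]=QT_0+\lambda$ and $\phi_0=\chi^{-1}$. Then $L[-1]\phi_0=\lambda\phi_0$, and the DT generated by $\phi_0$ takes $L[-1]$ to $L$. Hence $L[-1]\in\mathcal F$.

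Choose $\phi_1$ with $T_0\phi_1=\psi$. Since $T_0(L[-1]-\lambda)\phi_1=(L-\lambda)\psi=0$, there is a constant matrix $C$ with
$$(L[-1]-\lambda)\phi_1=\phi_0C.$$
Let $\phi_\varepsilon$ solve $L[-1]\phi=\phi(\lambda+\varepsilon C)$ and have the same Cauchy data at $x_0$ as $\phi_0+\varepsilon\phi_1$. By uniqueness for the Cauchy problem, its $\varepsilon$-derivative at $0$ is $\phi_1$.

Let $T_\varepsilon=\phi_\varepsilon D\phi_\varepsilon^{-1}$. Differentiating $T_\varepsilon\phi_\varepsilon=0$ at $\varepsilon=0$ gives $\dot T=-\psi\chi$, so $\dot TT_0^{-1}=-X$. Now put $L_\varepsilon=T_\varepsilon L[-1]T_\varepsilon^{-1}$ and differentiate the covariance equation
$$M(L_\varepsilon)=(T_\varepsilon M(L[-1])T_\varepsilon^{-1})_+ .$$
The result is $M_*([X,L])=[X,T_0M(L[-1])T_0^{-1}]_+$. The second argument of this commutator differs from $M(L)$ by $O(-1)$, so (3.1) follows.

Now let $X$ be any admissible operator. Both sides of (3.1) at $x_0$ are additive in $X$ and depend on finitely many of the values $\langle X\rangle_{-q-1}^{(p)}(x_0)$. We show that a sum of squared eigenfunction operators reproduces these values.

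Since $\operatorname{res}[D,B]=(\operatorname{res}B)'$, the values in question are linear combinations of the matrices $\operatorname{res}(D^pXD^q)(x_0)$ with $p,q\ge0$. As $J$ is invertible, there are finite expansions
$$D^p=\sum A_{is}D^iL^s,\qquad D^q=\sum L^sD^jB_{js},\qquad 0\le i,j<n,\quad s\ge0,$$
with matrix functions $A_{is},B_{js}$ independent of $X$. For admissible $X$ the operator $XL^s-L^sX$ is differential. Hence the required values are fixed linear functions of finitely many of the $nN\times nN$ matrices
$$R_s(X)=\big(\operatorname{res}(D^iL^sXD^j)(x_0)\big)_{0\le i,j<n},$$
say of $R_0,\dots,R_r$.

For $X=\psi D^{-1}\chi$, the $(i,j)$ block of $R_s$ is $\lambda^s(-1)^j\psi^{(i)}(x_0)\chi^{(j)}(x_0)$. The Cauchy data of $\psi$ and $\chi$ are arbitrary, so sums with a fixed $\lambda$ give $R_s=\lambda^sA$ with any matrix $A$. By Vandermonde's determinant, sums over $r+1$ distinct values of $\lambda$ give any $R_0,\dots,R_r$. This proves (3.1).

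The same argument applies to a local function that is constant along each curve $L_\varepsilon$. We have obtained

**Statement 1.** *A covariant operator satisfies (3.1) for all admissible $X$. In particular,*
$$[X,M(L)]=O(-1)\quad\text{whenever } X=O(-1) \text{ and } [X,L]=0. \tag{3.2}$$
*If $F$ is a local function such that $F(L[1])$ never depends on the choice of $\phi$ and $\Lambda$, then $F_*([X,L])=0$ for all admissible $X$.*

**Remark 1.** Covariance alone forces $[L,M]=O(n)$. To see this, choose one $n$-th root of each eigenvalue of $J$, and let $A=J^{1/n}$ be the corresponding matrix function. The map $h\mapsto\sum_iA^ihA^{n-1-i}$ is invertible, so $L$ has an $n$-th root $R=AD+O(0)$. By (3.2), $[R,M]=-R[R^{-1},M]R=O(1)$, and the claim follows.

## 4. Fractional powers under Darboux transformation

This section applies to all operators $JD^n+a_{n-1}D^{n-1}+O(n-2)$, differential or not. We work near a point $x_0$.

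### Regular operators

Let $\mu$ be an eigenvalue of $J$, and let $k\ge2$. Each pair of cells with eigenvalue $\mu$ and sizes at least $k$ cuts a block out of $a_{n-1}$. Let $\Phi_k$ be the matrix of the lower left entries of these blocks. Let $I_k$ be diagonal, with entry $1$ for a cell of size $k$ and $0$ for a larger cell. Put
$$\Delta_{\mu,k}(\xi)=\det(\Phi_k-\xi I_k).$$

**Definition.** *$L$ is regular if, whenever $\mu$ has exactly $r\ge1$ cells of a size $k\ge2$, the polynomial $\Delta_{\mu,k}$ has degree $r$ and simple nonzero roots at every $x$.*

For diagonal $J$ every operator is regular. In general, regularity is the nonvanishing of a polynomial in the entries of $a_{n-1}$. It holds when the matrices $\Phi_k$ are diagonal with distinct nonzero entries, so regular jets form an open dense set.

Put $K=J-\mu$. Consider the columns $v=K^{k-1}v_1$ with $Kv=0$, and the rows $l=l_1K^{k-1}$ with $lK=0$. Then $\Phi_k$ and $I_k$ are the matrices of the pairings $l\,a_{n-1}v$ and $l\,v_1$. Moreover, $lhv=0$ if $h$ commutes with $J$ or is a commutator with $J$. By (2.2), a DT leaves $\Phi_k$ unchanged.

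Conjugation by $G=g+O(-1)$, with $g$ invertible and $[g,J]=0$, replaces $a_{n-1}$ by
$$g^{-1}a_{n-1}g+nJg^{-1}g'+[J,h]$$
for some $h$. Here $g'$ commutes with $J$, because the commutant of $J(x)$ does not depend on $x$. So this conjugation only multiplies $\Delta_{\mu,k}$ by a nonzero factor.

### Splitting

We temporarily allow exponents of $D$ in $\frac1{N!}\mathbb Z$, with the usual Leibniz rule. The map $\tau(fD^s)=e^{2\pi is}fD^s$ is an automorphism. Its fixed points are the operators with integer exponents.

Let $B=\mu D^n+CD^\kappa+\dots$, where $\mu$ is a scalar function, possibly zero, and $\kappa>n-1$. Dots denote terms of lower order. Let $E$ be the spectral projector of $C$ for a separated group of eigenvalues.

A gauge transformation makes $E$ a coordinate projector. A further conjugation by $1+hD^{-s}$, $s>0$, changes $B$ by $[C,h]D^{\kappa-s}+\dots$. The map $h\mapsto[C,h]$ is invertible on off-diagonal blocks, so these blocks of $B$ can be removed order by order.

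In the resulting frame, an operator commuting with $B$ is block diagonal. Indeed, the leading coefficient of an off-diagonal block would intertwine two matrices with disjoint spectra. It follows that *there is exactly one idempotent $E+\dots$ commuting with $B$.*

### Normal form

Let $L$ be regular. Splitting with $\mu=0$ and $C=J$ separates the eigenvalues of $J$, so we may consider one of them. Then $J=\mu+K$ with $K$ nilpotent. Suppose that the largest cell has size $k\ge2$.

Give the $i$-th basis vector of each cell the weight $w=(i-1)/k$. Put $S=\operatorname{diag}(D^{-w})$ and $B^S=S^{-1}BS$. This conjugation raises the order of the entry $(p,q)$ by $w_p-w_q$ and keeps its leading coefficient. Therefore
$$L^S=\mu D^n+CD^{n-1/k}+\dots, \tag{4.1}$$
where $C$ is $K$ plus those entries of $a_{n-1}$ for which $w_p=(k-1)/k$ and $w_q=0$.

The matrix $C^k$ preserves weights. The span of the cells of size $k$ is $C$-invariant, and $C$ is nilpotent on the quotient. On each of the $k$ weight spaces of that span, $C^k$ is similar to $\Phi_k$. So the spectral projector $E$ of $C^k$ for a root of $\Delta_{\mu,k}$ preserves weights, has rank $k$, and has rank one on the top weight space.

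Let $\Pi^S=E+\dots$ be the idempotent commuting with $L^S$, and put $\Pi=S\Pi^SS^{-1}$. We have $\tau S=SU$ with $U=\operatorname{diag}(e^{-2\pi iw})$. Hence $(\tau\Pi)^S$ is an idempotent commuting with $L^S$, with leading coefficient $UEU^{-1}=E$. Uniqueness gives $\tau\Pi=\Pi$. Differences of weights are less than one, so $\Pi=e+O(-1)$.

The idempotent $e$ commutes with $K$, and its blocks between equal weights are those of $E$. Hence $\operatorname{tr}e=k$ and $K^{k-1}e\ne0$, so $K$ acts on the image of $e$ as a single cell of size $k$. There is therefore a constant invertible $g_0$, commuting with $K$, such that $e_0=g_0^{-1}e(x_0)g_0$ is the coordinate projector onto one cell. Put
$$G=\Pi g_0e_0+(1-\Pi)g_0(1-e_0).$$
The leading coefficient of $G$ commutes with $J$ and equals $g_0$ at $x_0$. Since $\Pi G=Ge_0$, the operator $G^{-1}LG$ is a direct sum of a $k\times k$ block and a remainder.

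The polynomials $\Delta$ are multiplicative in direct sums. So the block carries one root of $\Delta_{\mu,k}$, and the remainder is regular and carries all the other roots. By induction,
$$G^{-1}LG=\bigoplus_\alpha L_\alpha \tag{4.2}$$
for some $G$ of order zero, with integer exponents and invertible leading coefficient. The blocks are of two types.

- **Type I.** There is one block $\mu D^n+O(n-1)$ for each eigenvalue $\mu$ that has cells of size one. We put $k_\alpha=1$.
- **Type II.** There is one $k\times k$ block for each root $\xi$ of each $\Delta_{\mu,k}$. Its leading coefficient is a Jordan cell, and the lower left entry of its next coefficient is $\xi$. We put $k_\alpha=k$.

### The roots

For a block of type II, the matrix $C$ in (4.1) has characteristic polynomial $\eta^k-\xi$, whose roots are simple. Splitting once more, we find an invertible $H$ with
$$H^{-1}LH=\bigoplus_\gamma\ell_\gamma .$$
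Each $\ell_\gamma$ is either a block of type I or a scalar operator $\mu D^n+\eta D^{n-1/k}+\dots$. The labels $\gamma=\mu$ and $\gamma=(\mu,k,\eta)$ are pairwise distinct at every $x$.

For type I put $\xi=\eta=1$. For each $\alpha$ fix a smooth branch $\theta_\alpha=(\mu\xi^n)^{1/(nk)}$, the same for $L$ and $L[1]$. Let
$$\rho_\gamma=(\theta_\alpha/\eta)D^{1/k}+\dots$$
be the $nk$-th root of $\ell_\gamma$ with this scalar leading coefficient. For $j\in\mathbb Z$ define $P^j_\alpha$ by requiring $H^{-1}P^j_\alpha H$ to be block diagonal, equal to $\rho_\gamma^j$ on the summands coming from $L_\alpha$ and to zero on the others. Then $P_\alpha^{nk_\alpha}=P^0_\alpha L$, so these are fractional powers of the blocks of $L$.

The definition does not depend on $H$. For a second choice $\hat H$, the blocks of $Y=H^{-1}\hat H$ satisfy $\ell_\gamma Y_{\gamma\delta}=Y_{\gamma\delta}\hat\ell_\delta$. If $\gamma\ne\delta$, the highest term of this equation is the leading coefficient of $Y_{\gamma\delta}$ times a nowhere vanishing scalar. That scalar is the difference of the two $\mu$'s, or the difference of the two $\eta$'s, or $\pm\eta$ for the label with larger $k$. Hence $Y_{\gamma\delta}=0$. For $\gamma=\delta$, the operator $Q=\rho_\gamma Y_{\gamma\gamma}-Y_{\gamma\gamma}\hat\rho_\gamma$ satisfies $\sum_i\rho_\gamma^iQ\hat\rho_\gamma^{\,nk-1-i}=0$, and the leading term gives $Q=0$.

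Two consequences follow.

First, take $\hat H=\tau H$. This replaces $\eta$ by $e^{-2\pi i/k}\eta$, and $\tau\rho_\gamma$ has the leading coefficient prescribed for the new label. So $\tau P_\alpha^j=P_\alpha^j$, and $P_\alpha^j$ has integer exponents.

Second, $QH$ diagonalizes $QLQ^{-1}$, so
$$P_\alpha^j(QLQ^{-1})=QP_\alpha^j(L)Q^{-1}\qquad\text{for }Q=T\text{ or }Q=1+O(-1). \tag{4.3}$$
In particular, $P^j_\alpha$ commutes with every $X=O(-1)$ that commutes with $L$: take $Q=1+X$.

The construction uses only algebraic operations, differentiation, and smooth choices of eigenvalues and eigenvectors. So the coefficients of $P_\alpha^j$ are local functions near each regular jet.

### Leading coefficients

We work in the frame (4.2). For type I, $\langle P_\alpha^m\rangle_m$ is $\theta_\alpha^m$ times the identity of the block.

For type II we have $(P^j_\alpha)^S=\theta_\alpha^jC^{-j}D^{j/k}+\dots$. Write $j=mk-i$ with $0\le i<k$, so that $C^{-j}=\xi^{-m}C^i$. The entry $(p,q)$ of $P_\alpha^j$ has integer order at most $m+(q-p-i)/k$. Hence $P_\alpha^j=O(m)$. The entries of $\langle P_\alpha^j\rangle_m$ vanish for $q-p<i$ and equal $\theta_\alpha^j\xi^{-m}$ for $q-p=i$.

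For each $m$ these $k$ matrices are thus linearly independent. They commute with $\operatorname{res}P_\alpha^{-k-1}$, which is nilpotent with a single cell. Its commutant has dimension $k$, so they form a basis of that commutant.

Consequently, at every $x$ the matrices
$$\langle P_\alpha^j\rangle_m,\qquad (m-1)k_\alpha<j\le mk_\alpha, \tag{4.4}$$
taken over all $\alpha$, form a basis of an algebra $\mathcal C_x$. This algebra does not depend on $m$, and it contains the identity of each block.

Finally, let $\mathcal Z$ be the set of all $X=O(-1)$ with integer exponents that commute with $L$. Suppose that a matrix $b$ commutes with $\operatorname{res}X(x)$ for all $X\in\mathcal Z$. By (4.4) with $m=-1$, it commutes with $\mathcal C_x$. So it is block diagonal, and its blocks of type II lie in $\mathcal C_x$.

For a block of type I, solve $L_\alpha W=W\mu D^n$ with $W=\sum_{i\ge0}W_iD^{-i}$ and $W_0$ invertible. This is a sequence of linear first-order differential equations for $W_0,W_1,\dots$. For every constant matrix $A$, the operator $WA(\mu D^n)^{-1/n}W^{-1}$, extended by zero, lies in $\mathcal Z$. The residues of these operators fill the whole matrix block, so $b$ is scalar there. Thus $b\in\mathcal C_x$.

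**Statement 2.** *For regular $L$ the operators $P_\alpha^j$ have local coefficients, satisfy (4.3), and commute with $\mathcal Z$. At each $x$, the residues of the elements of $\mathcal Z$ span a space containing the identity matrix. The matrices (4.4) form a basis of the commutant of this space.*

## 5. Classification of jointly covariant pairs

Let $M$ be covariant of order at most $m$, and let $L\in\mathcal F$ be regular. Consider the linear space of operators $B$ such that $[X,B]=O(-1)$ for all $X\in\mathcal Z$. It contains $M(L)$ by Statement 1, and all the $P_\alpha^j$ by Statement 2.

Let $B$ in this space have order $s\ge1$. The coefficient of $D^{s-1}$ in $[X,B]$ is $[\operatorname{res}X,\langle B\rangle_s]$, and it must vanish. By Statement 2,
$$B=\sum_\alpha\ \sum_{(s-1)k_\alpha<j\le sk_\alpha}c_{\alpha j}(x)P_\alpha^j+B_1,\qquad B_1=O(s-1),$$
with smooth scalar functions $c_{\alpha j}$.

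Suppose that $s\ge2$. Then the coefficient of $D^{s-2}$ in $[X,B]$ also vanishes. Since $[X,P_\alpha^j]=0$ and $[X,c]=-c'(\operatorname{res}X)D^{-2}+O(-3)$, this means
$$[\operatorname{res}X,\langle B_1\rangle_{s-1}]-(\operatorname{res}X)\sum c'_{\alpha j}\langle P_\alpha^j\rangle_s=0 .$$
At each point the equation is linear in $\operatorname{res}X$, so it remains true when $\operatorname{res}X$ is replaced by the identity matrix. Hence all these $c'_{\alpha j}$ vanish, and $B_1$ lies in the same space as $B$.

Start with $B=M(L)$, descend to order zero, and take differential parts. We get
$$M=\sum_\alpha\sum_{j=1}^{mk_\alpha}c_{\alpha j}\,(P_\alpha^j)_++F,\qquad c'_{\alpha j}=0\ \text{ for } j>k_\alpha, \tag{5.1}$$
where $F$ is a matrix function. The functions $c_{\alpha j}$ and $F$ solve a triangular linear system, so they are unique and local.

Now take any operator of the form (5.1). For a scalar function $c$ we have $TcT^{-1}=c+c'T^{-1}$. Together with (4.3), this gives
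$$(TMT^{-1})_+=\sum_{\alpha,j}c_{\alpha j}\,P_\alpha^j(L[1])_++F+\sum_\alpha\sum_{j=1}^{k_\alpha}c'_{\alpha j}\langle P_\alpha^j\rangle_1 ,$$
where $c_{\alpha j}$ and $F$ are evaluated at $L$. By uniqueness of the expansion, (2.4) holds exactly when every $c_{\alpha j}$ is an invariant and
$$F(L[1])=F(L)+\sum_\alpha\sum_{j=1}^{k_\alpha}c'_{\alpha j}\langle P_\alpha^j\rangle_1 . \tag{5.2}$$

If the potentials range over an open set of jets, a local function with zero total derivative is locally constant. One sees this by differentiating with respect to the highest derivative present and descending. We have proved

**Theorem 1.** *Let $\mathcal F$ be a Darboux class of regular operators, with arbitrary $n$ and $N$. An operator $M$ of order at most $m$ with local coefficients is covariant if and only if it locally has the form (5.1), where the $c_{\alpha j}$ are scalar invariants and $F$ satisfies (5.2).*

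*If $\mathcal F$ consists of all regular operators with leading coefficient $J$, then the $c_{\alpha j}$ with $j>k_\alpha$ are locally independent of both $x$ and the potentials. So, modulo covariant operators of order at most one, the $(P_\alpha^j)_+$ with $j>k_\alpha$ form a local basis of all covariant operators.*

Regular jets are dense. Hence (5.1) also determines, by continuity, any covariant $M$ that is defined for all operators with leading coefficient $J$.

**Remark 2.** The flows $L_t=[(P_\beta^i)_+,L]=-[(P_\beta^i)_-,L]$ preserve the form (2.1). Differentiating (4.3) at $Q=1$ shows that $(P_\alpha^j)_t=[(P_\beta^i)_+,P_\alpha^j]$ along them. The standard argument of [10] then shows that these flows commute and that the $\operatorname{tr}\operatorname{res}P_\alpha^j$ are conserved densities. This includes the case of Jordan cells.

We now make the terms of low order explicit when $J$ is constant and diagonal. Let $E_\alpha$ be its spectral projectors. Then $k_\alpha=1$ and $\langle P^1_\alpha\rangle_1=\mu_\alpha^{1/n}E_\alpha$.

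By (2.2), the block-diagonal part $d=\sum_\alpha E_\alpha a_{n-1}E_\alpha$ is an invariant. Let $\mathcal F$ be the class of all operators with leading coefficient $J$ on subintervals of a fixed interval, or its subclass with a prescribed $d(x)$.

The right side of (5.2) does not involve $\phi$ or $\Lambda$. By Statement 1, $F_*([X,L])=0$ for all admissible $X$.

Let $V=O(n-1)$ be any differential operator such that $\langle V\rangle_{n-1}$ has zero block-diagonal part. We solve $[X,L]=V$ for $X=\sum_{i\ge1}h_iD^{-i}$. With $h_0=0$, the coefficient of $D^{n-i}$ gives
$$[h_i,J]-nJh'_{i-1}+[h_{i-1},a_{n-1}]=\langle V\rangle_{n-i}+(\text{terms in }h_1,\dots,h_{i-2}).$$
For $i=1$ the block-diagonal part of this equation holds by assumption. For $i\ge2$ it is a linear differential equation for the block-diagonal part of $h_{i-1}$. The off-diagonal part of the equation determines that of $h_i$. So $X$ exists, and $F_*(V)=0$.

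Integrating along a segment gives $F(L)=F(JD^n+dD^{n-1})$. Thus $F$ is an invariant, and (5.2) yields $c'_{\alpha1}=0$. Any two jets at distinct points belong to a single operator of the class, so every $c_{\alpha j}$ is also independent of the potentials. This proves

**Theorem 2.** *Let $J$ be constant, diagonal and invertible. On either of these classes, the covariant operators are exactly*
$$M=\sum_\alpha\sum_{j=1}^m c_{\alpha j}(t)\,(P_\alpha^j)_++F(x,t,d,d',d'',\dots), \tag{5.3}$$
*with arbitrary scalars $c_{\alpha j}(t)$ and an arbitrary smooth matrix function $F$ of finitely many arguments.*

Take $J$ independent of $t$ and impose Wilson's normalization $d=0$. The operators $(P_\alpha^j)_+$ then generate Wilson's hierarchy [10]. The equation $L_t=[M,L]$ preserves the class exactly when $[F,J]=0$ and $F'=0$, and such an $F$ is removed by a gauge transformation depending only on $t$. In this setting the compatibility condition of every covariant pair therefore belongs to the integrable hierarchy.

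## 6. Examples: KdV, the Zakharov–Shabat problem and closed dressing chains

**The non-autonomous KdV pair.** Let $N=1$ and $L=a(t)D^2+a_1(x,t)D+u$, with $a$ and $a_1$ prescribed. Put
$$v=\frac{a_1}{2a},\qquad\nabla=D+v,\qquad w=\frac ua-v'-v^2,$$
so that $L=a(\nabla^2+w)$. By Theorem 2, the covariant operators of order at most three are
$$M=\beta_3\big(\nabla^3+\tfrac32w\nabla+\tfrac34w'\big)+\beta_2(\nabla^2+w)+\beta_1\nabla+F(x,t),$$
with arbitrary $\beta_i(t)$. Their coefficients are
$$b_3=\beta_3,\qquad b_2=3\beta_3v+\beta_2,\qquad b_1=\frac{3\beta_3}{2a}u+\frac{3\beta_3}{2}(v'+v^2)+2\beta_2v+\beta_1,$$
$$b_0=\frac{3\beta_3}{4a}u'+\frac{3\beta_3v+2\beta_2}{2a}u+f(x,t),$$
with $f$ arbitrary. These formulas correct the coefficients printed in the theorem of [2, Sec. 3]. They also show that the Riccati equation imposed there on $a_1$ is not needed for covariance.

Theorem 1 also covers the case $a=a(x,t)$. For $m\ge2$ it gives $b_m=c\,a^{m/2}$ with $c'=0$. In order one there is more freedom. If $a'\ne0$, then $a_1[1]=a_1+a'$, and
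$$M=f(x)D+f'a_1/a'$$
is covariant for every $f$. So the nonconstant coefficients allowed in (5.1) do occur.

**The nonabelian Zakharov–Shabat problem.** Let $L=JD+u$ with $J$ constant, diagonal and invertible, so that $u[1]=u+[J,\sigma]$. For constants $y_\alpha$, the operator
$$M=\sum_\alpha y_\alpha E_\alpha D+\sum_{\alpha\ne\beta}\frac{y_\alpha-y_\beta}{\mu_\alpha-\mu_\beta}E_\alpha uE_\beta+F(x,t,d,d',\dots)$$
is covariant by direct substitution. By Theorem 2 there are no others of first order. For such $J$, the $N$-wave pair is thus the general solution of the joint covariance equation of [4].

For a non-diagonalizable example take $J=I+K$ with $K=\begin{pmatrix}0&1\\0&0\end{pmatrix}$. Regularity means $u_{21}\ne0$. There is one block, with $k=2$, and $P^1=u_{21}^{-1/2}KD+O(0)$ is a square root of $L$. On the class of all regular $L$, Theorem 1 shows that a covariant operator of order $m\ge2$ has leading coefficient
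$$c_1J^m+c_2\,u_{21}^{-1/2}K,$$
with constants $c_1,c_2$. All such values occur.

**Closed dressing chains.** For $N=1$ and constant $J$, a single eigenvalue suffices and locality is not needed. Locally $L-\lambda=JT_n\cdots T_1$ with $T_i=D-\sigma_i$. The cyclic permutations of the factors form a closed chain of $n$ DTs, as in [16, 17].

Suppose that any rule, local or not, assigns to the members of this chain differential operators satisfying (2.4). Going once around the chain gives
$$M=\big((L-\lambda)M(L-\lambda)^{-1}\big)_+,$$
that is, $[L,M]=O(n-1)$. If $M$ has order $m\ge1$, the coefficient of $D^{n+m-1}$ gives $b_m'=0$. Subtracting $b_m\big((L/J)^{m/n}\big)_+$ and repeating yields

**Proposition.** *Such an operator has the form $M=\sum_{j\ge1}c_j(L^{j/n})_++F$, where the $c_j$ do not depend on $x$ and $F$ is a function.*

## 7. Conclusion

The joint covariance principle

a) determines the second operator of a Lax pair, for arbitrary orders and matrix sizes, through the formulas (5.1) and (5.2);

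b) leads to commuting flows, up to terms of order at most one, also for variable and non-diagonalizable leading coefficients;

c) gives exactly Wilson's hierarchy and a gauge term when the leading coefficient is constant and diagonalizable.

The invariants entering the terms of order at most one are described explicitly only in case c). For classes consisting entirely of non-regular operators we have only Statement 1 and Remark 1. Singular leading coefficients, nonlocal matrix pairs and binary DT are not classified here.

## References

1. S. Leble, Darboux transforms algebras in 2+1 dimensions, *Proc. NEEDS-91*, World Scientific (1991) 53–61.
2. S. B. Leble, Lax pair covariance and integrability of compatibility condition, arXiv:nlin/0101028.
3. V. B. Matveev, M. A. Salle, *Darboux Transformations and Solitons*, Springer (1991).
4. S. Leble, Covariant forms of Lax one-field operators: from Abelian to non-commutative, arXiv:math-ph/0302053.
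5. S. B. Leble, Necessary covariance conditions for a one-field Lax pair, *Teor. Mat. Fiz.* **144** (2005) 122–132.
6. F. Lambert, S. Leble, J. Springael, Binary Bell polynomials and Darboux covariant Lax pairs, *Glasgow Math. J.* **43A** (2001) 53–63.
7. F. Lambert, I. Loris, J. Springael, Classical Darboux transformations and the KP hierarchy, *Inverse Problems* **17** (2001) 1067–1074.
8. J. L. Cieśliński, M. Czachor, N. V. Ustinov, Darboux covariant equations of von Neumann type and their generalizations, arXiv:nlin/0205061.
9. I. M. Gelfand, L. A. Dickey, Fractional powers of operators and Hamiltonian systems, *Funct. Anal. Appl.* **10** (1976) 259–273.
10. G. Wilson, Commuting flows and conservation laws for Lax equations, *Math. Proc. Cambridge Philos. Soc.* **86** (1979) 131–143.
11. L. Fehér, J. Harnad, I. Marshall, Generalized Drinfeld–Sokolov reductions and KdV type hierarchies, arXiv:hep-th/9210037.
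12. W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I, *Physica A* **195** (1993) 533–576.
13. H. Aratyn, E. Nissimov, S. Pacheva, Method of squared eigenfunction potentials in integrable hierarchies of KP type, arXiv:solv-int/9701017.
14. W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience (1965).
15. J. Moro, J. V. Burke, M. L. Overton, On the Lidskii–Vishik–Lyusternik perturbation theory for eigenvalues of matrices with arbitrary Jordan structure, *SIAM J. Matrix Anal. Appl.* **18** (1997) 793–817.
16. M. Adler, On the Bäcklund transformation for the Gel'fand–Dickey equations, *Commun. Math. Phys.* **80** (1981) 517–527.
17. A. P. Veselov, A. B. Shabat, Dressing chains and the spectral theory of the Schrödinger operator, *Funct. Anal. Appl.* **27** (1993) 81–96.
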